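\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{\bf\large THE THRESHOLD FOR SHOTGUN ASSEMBLY OF LABELED LATTICES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of recovering a random labeling of the box $\{1,\dots,n\}^d$, $d\ge2$, from the multiset of its subcubes of side $r$. We find the sharp threshold for i.i.d.\ labels with any law, for Ising and Potts models at every temperature, and for proper colorings with at least $2d+1$ colors. This proves conjectures of Mossel and Ross. The threshold is given by R\'enyi entropies of orders $4/3,8/7,\dots,2^d/(2^d-1)$, and it is attained by a polynomial time algorithm. For i.i.d.\ labels we locate the critical value of $r$ up to an additive $o(1)$, which is new even for uniform labels.
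\end{abstract}

\section{Introduction}
In this paper we determine how large the pieces must be for a randomly labeled box in $\bz^d$ to be reassembled from its $r\times\dots\times r$ pieces. Mossel and Ross \cite{MR} posed this problem as a higher dimensional version of DNA shotgun assembly. For independent uniform labels from an alphabet of size $q$, their Theorem~1.1 places the threshold for $r^d$ between $2^{1-d}d\log_q n$ and $2d\log_q n$. They conjectured that the threshold is sharp, and that it remains sharp for:
\begin{itemize}
\item i.i.d.\ labels with an arbitrary law;
\item the Ising and Potts models at every finite temperature;
\item uniformly random proper colorings with $q\ge 3d$ colors.
\end{itemize}
They also asked for its value in each case; see \cite[Conjecture~3.5, the discussion after it, and Problem~6.1]{MR}. The uniform case was settled by Ding and Liu \cite{DL}. We settle the other three, and we improve the best known bound in the uniform case.

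\subsection{Setup, models, main results}
Fix $d,q\ge2$, and put $\Lambda=\{1,\dots,n\}^d$, $N=n^d$ and $[q]=\{1,\dots,q\}$. An \emph{$s$-cube} is a translate of $\{1,\dots,s\}^d$, and a \emph{window} is an $r$-cube in $\Lambda$, where $r=r(n)\le n$. For a labeling $\sigma\in[q]^\Lambda$, the \emph{pattern} $\sigma_U$ is the restriction of $\sigma$ to $U$, viewed up to translation. The patterns on windows are \emph{cards}, and the multiset of cards is the \emph{deck}. We call $\sigma$ \emph{identifiable} if no other labeling has the same deck.

Our labelings are drawn from nearest neighbor spin systems. Let $\pi$ be a fully supported law on $[q]$, and let $J:[q]^2\to[0,1]$ be a symmetric function such that
\begin{equation}\label{fill}
\text{for all $a_1,\dots,a_{2d}\in[q]$ there is $a\in[q]$ with $J(a,a_i)>0$ for every $i$.}
\end{equation}
(This is the single-site fillability of \cite{MP}.) A labeling $w$ of a finite set has weight
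\[
\wt(w)=\prod_v\pi(w_v)\prod_{u\sim v}J(w_u,w_v),
\]
the second product being over the lattice edges within the set. A \emph{boundary condition} $\xi$ is a labeling of some, possibly empty, subset of $\bz^d\setminus\Lambda$. We draw $\sigma$ with probability proportional to $\wt(\sigma)\prod J(\sigma_u,\xi_v)$, the product being over edges from $\Lambda$ to that subset. All estimates below are uniform in $\xi$.

Let $Z_s(\alpha)=\sum_w\wt(w)^\alpha$, summed over the labelings of an $s$-cube. The limit $\psi(\alpha)=\lim_s s^{-d}\log Z_s(\alpha)$ exists by submultiplicativity and is finite by \eqref{fill}. For $j\ge1$ define
\[
\alpha_j=\frac{2^j}{2^j-1},\qquad h_j=2^j\psi(1)-(2^j-1)\psi(\alpha_j).
\]
Thus $h_j$ is the R\'enyi entropy per site of order $\alpha_j$. It is positive by \eqref{mono} below.

\begin{theorem}\label{main}
Let $\eps>0$ and
\[
c_*=\max_{2\le j\le d}\frac{j}{h_j}.
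\]
As $n\to\infty$,
\begin{itemize}
\item if $r^d\le(1-\eps)c_*\log n$, then the probability of identifiability tends to zero;
\item if $r^d\ge(1+\eps)c_*\log n$, then it tends to one, and a polynomial time algorithm recovers $\sigma$ with probability tending to one.
\end{itemize}
\end{theorem}

In our negative results, with probability tending to one at least $n$ labelings of positive probability share the deck of $\sigma$. So nothing changes if labelings are only to be recovered up to symmetries.

\smallskip\noindent{\bf Example 1: Independent labels.}
Here $J\equiv1$ and $h_j=H_{\alpha_j}(\pi)$, where $H_\alpha(\pi)=(1-\alpha)^{-1}\log\sum_a\pi(a)^\alpha$. In this case we can say much more.

\begin{theorem}\label{iid}
Let the labels be i.i.d.\ with law $\pi$, let $\eps>0$, and put
\[
\rho_n=\max_{2\le j\le d}\left\{\Big(\frac{j\log n}{h_j}\Big)^{1/d}+\frac jd\Big(1-\frac{h_{j-1}}{h_j}\Big)\right\}.
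\]
If $r\le\rho_n-\eps$, then the probability of identifiability tends to zero. If $r\ge\rho_n+\eps$, then it tends to one, and a polynomial time algorithm recovers $\sigma$ with probability tending to one.
\end{theorem}

Unless $\rho_n$ is within $\eps$ of an integer, this decides every value of $r$. For uniform labels $\rho_n=(d\log_qn)^{1/d}$.

The following heuristic explains the formula for $c_*$. The windows containing a site on a $j$-dimensional face of $\Lambda$ cover about $2^jr^d$ sites. Fix a law $\mu$ on $[q]$. About $n^je^{-2^jr^dD(\mu\|\pi)}$ sites of the face have surroundings that look like a sample from $\mu$, where $D$ is relative entropy. Only about $e^{r^dH(\mu)}$ different cards can contain these sites, where $H$ is Shannon entropy. If the sites outnumber the cards, the deck cannot record their labels. Finally, $\min_\mu\{H(\mu)+2^jD(\mu\|\pi)\}=h_j$.

When $d\ge3$, the boundary of the box can decide the threshold. For $\pi=(1-p,p)$ we have $h_j\sim2^jp$ as $p\to0$, so for small $p$ the maximum is at $j=2$.

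\smallskip\noindent{\bf Example 2: Ising and Potts models.}
Take $J(a,a')$ proportional to $e^{\beta\mathbf 1[a=a']}$, with any real $\beta$ and with $\pi$ as external field. No mixing assumption is needed, so critical and low temperatures are included. For $d=2$ and zero field, $c_*=2/(4f(\beta)-3f(4\beta/3))$, where $f(\beta)$ is the limiting log partition function per site.

\smallskip\noindent{\bf Example 3: Proper colorings.}
Take $\pi$ uniform and $J(a,a')=\mathbf 1[a\ne a']$, with $q\ge2d+1$. Every $h_j$ equals the entropy per site $h$ of proper $q$-colorings of $\bz^d$, so $c_*=d/h$.

\subsection{Earlier work}
The case $d=1$ goes back to Dyer, Frieze and Suen \cite{DFS}. For $d\ge2$ and uniform labels, Ding and Liu \cite{DL} proved that $c_*=d/\log q$. Narayanan and Yap \cite{NY} proved two-point concentration for $d=q=2$. For all $d$ and $q$, Demidovich, Panichkin and Zhukovskii \cite{DPZ} showed that identifiability fails for $r\le\rho_n-\eps$ and holds for $r\ge\rho_n+1/d+\eps$. Theorem~\ref{iid} removes the gap $1/d$.

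For non-uniform i.i.d.\ labels, \cite[Proposition~3.3]{MR} gives the upper bound $2d/H_2(\pi)$ on the constant; see \cite{RBM} for related results on groups. Gaudio, Guan and Jin \cite{GGJ} recently proved the lower bound $d/H(\pi)$ and conjectured that it is the threshold. Since $h_d<H(\pi)$, Theorem~\ref{main} disproves that conjecture for every non-uniform $\pi$. For instance, when $d=2$ and $\pi=(0.9,0.1)$, the earlier bounds are about $6.15$ and $20.2$, while $c_*\approx7.54$. We know of no earlier threshold for dependent labels with $d\ge2$.

Several of our ingredients come from these papers. Counting decks is the method of \cite{NY,DPZ,GGJ}, and relabeling well separated sites appears in \cite{DL}. We apply both to a sparse set of atypical sites. Growing the labeling from a corner and then filling holes from their extreme points follows \cite{DL}, and looking ahead along a line of windows follows \cite{NY,DPZ}. Peeling and stopping sets are borrowed from erasure decoding \cite{DPTRU}. The main new step is Lemma~\ref{stop}, which shows that peeling succeeds all the way down to the counting obstruction.

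\section{Combinatorial and probabilistic tools}
Distances are in $\ell^\infty$, and ``whp'' means with probability tending to one. The positive constants $c,C$ may depend on the model and on $\eps$, and may change from line to line. We always take $n$ large. The \emph{lowest} site of a box is its coordinatewise minimum, and its lowest subcube of a given size is the one containing that site.

\subsection{Finite energy}
Let $p_s=\wt/Z_s(1)$, a law on the patterns of an $s$-cube. A \emph{cross} is a site together with its $2d$ neighbors.

\begin{lemma}\label{energy}
There are constants $C,\kappa>0$ such that, for all patterns $w$:
\begin{itemize}
\item[$(i)$] if $Q\subset\Lambda$ is an $s$-cube, then $\IP(\sigma_Q=w\mid\sigma_{\Lambda\setminus Q})\le e^{Cs^{d-1}}p_s(w)$;
\item[$(ii)$] if $Q$ is the interior of an $(s+2)$-cube $Q'\subset\Lambda$, then $\IP(\sigma_Q=w\mid\sigma_{\Lambda\setminus Q'})\ge e^{-Cs^{d-1}}p_s(w)$;
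\item[$(iii)$] if $S\subset\Lambda$ is a cross, then $\IP(\sigma_S=w\mid\sigma_{\Lambda\setminus S})\le1-\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
Whatever the labels outside a set $U$, \eqref{fill} lets us label $U$ one site at a time so that the factors involving $U$ have product at least $e^{-C|U|}$. Also $Z_s(1)$ is nonincreasing in $s$, because $J\le1$ and $\pi$ sums to one.

In $(i)$ the conditional probability has numerator at most $\wt(w)$. Filling in the outer layer of $Q$ shows that its denominator is at least $e^{-Cs^{d-1}}Z_{s-2}(1)\ge e^{-Cs^{d-1}}Z_s(1)$. In $(ii)$, filling in $Q'\setminus Q$ shows that the numerator is at least $e^{-Cs^{d-1}}\wt(w)$, and the denominator is at most $Z_{s+2}(1)\le Z_s(1)$. In $(iii)$, filling in the neighbors of the center shows that each of the $q\ge2$ labels has conditional probability at least some $\kappa>0$ at the center.
\end{proof}

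By the definition of $h_j$,
\begin{equation}\label{norm}
\|p_s\|_{\alpha_j}=\exp\{-(2^{-j}h_j+o(1))s^d\}\qquad(s\to\infty).
\end{equation}
Applying $(iii)$ to disjoint crosses gives $\|p_s\|_2^2\le\max p_s\le e^{-cs^d}$ for $s\ge3$. R\'enyi entropies and $\ell^\alpha$ norms are both nonincreasing in $\alpha$. Hence
\begin{equation}\label{mono}
0<h_1\le h_2\le\cdots\qquad\text{and}\qquad h_2\le2h_1.
\end{equation}
In particular $c_*\ge j/h_j$ holds also for $j=1$.

\subsection{Blocking by counting}
Fix $2\le j\le d$, and let $R\ge r$ be an integer with $R^d\asymp\log n$. Let $V$ be the set of sites whose first $j$ coordinates are multiples of $10R$ in $[10R,n-10R]$ and whose other coordinates equal $2$. The \emph{slot} $S_v$ of $v\in V$ is the cross centered at $v$. For i.i.d.\ labels we also allow the variant in which the other coordinates equal $1$ and $S_v=\{v\}$. Let $\Lambda_v$ be the set of sites of $\Lambda$ within distance $4R$ of $v$. These sets are disjoint.

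\begin{lemma}\label{count}
Suppose that there are a number $a>0$, a set $T$ of patterns, and events $G_v$ determined by the labels on $\Lambda_v\setminus S_v$, such that
\begin{itemize}
\item[$(i)$] $\IP(G_v\mid\sigma_{\Lambda\setminus\Lambda_v})\ge a$ for all $v\in V$;
\item[$(ii)$] on $G_v$, every $R$-cube in $\Lambda$ that meets $S_v$ has its pattern in $T$, however $S_v$ is labeled;
\item[$(iii)$] $\log(|T|/a)\le j\log n-cR^{d-1}$.
\end{itemize}
Then whp at least $n$ labelings of positive probability have the same deck as $\sigma$.
\end{lemma}
\begin{proof}
Call $S_v$ active if $G_v$ holds. The number $m$ of active slots dominates a binomial variable with parameters $|V|\ge(n/20R)^j$ and $a$. By $(iii)$, whp $m\ge|T|e^{cR^{d-1}/2}$. Condition on all labels outside the active slots. This is legitimate because the active set is determined by the labels outside all slots.

A window meeting an active slot lies in an $R$-cube of $\Lambda$ meeting that slot, so its card is one of at most $R^d|T|$ patterns. All other cards are fixed. Hence at most $(N+1)^{R^d|T|}$ decks are possible. By Lemma~\ref{energy}$(iii)$, or by $\max\pi<1$ in the variant, each labeling has conditional probability at most $(1-\kappa)^m$ for a constant $\kappa>0$. So the conditional probability that fewer than $n$ possible labelings share the deck is at most $n(N+1)^{R^d|T|}(1-\kappa)^m$, which tends to zero.
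\end{proof}

\subsection{Repeated patterns}
Say that $U\subset\Lambda$ is \emph{copied} by a shift $t\ne0$ if $U+t\subset\Lambda$ and $\sigma_{y+t}=\sigma_y$ for all $y\in U$. The \emph{sign} of $t$ is the sign of its first nonzero coordinate. Induction along the lexicographic order, or its reverse, gives the following fact, a form of which is used in \cite[Proposition~3.2]{MR}:
\begin{equation}\label{lex}
\parbox{0.82\textwidth}{if several sets are copied by given shifts that all have the same sign, then the labels on their union are determined by the labels off it.}
\end{equation}
We combine this with an inequality in the spirit of Shearer's lemma \cite{CGFS} and of \cite{Fin}.

\begin{lemma}\label{holder}
Let $U_1,\dots,U_K\subset\Lambda$ be disjoint sets, called cells, with $\IP(\sigma_{U_k}=w\mid\sigma_{\Lambda\setminus U_k})\le g_k(w)$ for all $k$ and $w$. Let $(A,M)$ be an auxiliary random pair with finitely many values, where $A\subset[K]$, $M\ge1$, and $\lambda_k:=\IP(k\in A)<1$. Let $\mc E$ be a set of labelings. Suppose that, for every value of $(A,M)$, each labeling of $\Lambda\setminus\bigcup_{k\in A}U_k$ has at most $M$ extensions in $\mc E$. Then
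\[
\IP(\sigma\in\mc E)\le e^{\IE\log M}\prod_k\|g_k\|_{1/(1-\lambda_k)}.
\]
\end{lemma}
\begin{proof}
Condition on the labels outside the cells. Revealing the cells in turn, we see that the patterns $(w_k)$ have probability at most $\prod_k g_k(w_k)$. Write $g_k=\|g_k\|_{1/(1-\lambda_k)}f_k^{1-\lambda_k}$, so that $f_k$ is a probability vector. By the inequality of arithmetic and geometric means,
\[
e^{-\IE\log M}\prod_kf_k(w_k)^{1-\lambda_k}\le\IE\Big[M^{-1}\prod_{k\notin A}f_k(w_k)\Big].
\]
Sum over those $(w_k)$ that give a labeling in $\mc E$. For each value of $(A,M)$, each choice of $(w_k)_{k\notin A}$ occurs at most $M$ times. So the right side sums to at most one.
\end{proof}

\subsection{Growth by overlaps}
For the rest of this section assume $r^d\asymp\log n$, and put $L=r^5$. The \emph{clusters} of a set $D\subset\Lambda$ are its components when sites at distance at most $3r$ are joined. Call $D$ \emph{scattered} if each cluster has diameter at most $L$. Our algorithm first recovers $\sigma$ off a scattered set, and then fills in that set.

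Let $r\le b\le2r$, let $Q\subset\Lambda$ be a $b$-cube, and let $e$ be a unit lattice vector with $Q+e\subset\Lambda$. An \emph{extension} in direction $e$ is a labeling of $Q\cup(Q+e)$ that agrees with $\sigma$ on $Q$ and whose pattern on each window in $Q+e$ is a card. The restriction of $\sigma$ is one extension. Call $Q$ \emph{bad} if in some direction there is another. We will verify the following condition.
\begin{equation}\label{G}
\parbox{0.82\textwidth}{For $K=1$ and for $K=r^3$, any $K$ given $b$-cubes at mutual distances greater than $3r$ are all bad with probability at most $e^{-cKr^{d-1}}$.}
\end{equation}

\begin{lemma}\label{grow}
Assume \eqref{G}. Whp, the deck and the labels on the lowest $b$-cube of $\Lambda$ determine $\sigma$ off a scattered set, in polynomial time.
\end{lemma}
\begin{proof}
Whenever a known $b$-cube has a unique extension in some direction, we adopt it. Each such step examines $q^{b^{d-1}}=n^{o(1)}$ candidates. Identify a $b$-cube with its lowest site, its \emph{position}. The procedure recovers every position joined to the lowest one by a nearest neighbor path with no bad position.

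By \eqref{G}, outside an event of probability $L^de^{-cr^{d-1}}+N(2L)^{dr^3}e^{-cr^{d+2}}=o(1)$, the lowest $L$-cube of positions has no bad position, and no $2L$-cube contains $r^3$ bad positions at mutual distances greater than $5r$. Then in any $2L$-cube the $i$th coordinates of the bad positions lie in $r^3$ intervals of length $10r$. So every interval of length $L/10$ contains $3r$ consecutive integers that avoid these coordinates.

Let $Y$ be an $L$-cube of positions. A \emph{slab} of $Y$ is obtained by restricting one coordinate to $3r$ consecutive values. It is \emph{clean} if it has no bad position. There are clean slabs in every direction, and slabs in different directions meet. As $d\ge2$, the union $Y^*$ of the clean slabs is connected. If $Y'$ is a unit translate of $Y$ in direction $i$, then some range of a coordinate $i'\ne i$ gives a clean slab in both, so $Y^*$ meets $Y'^*$. Hence $\bigcup_YY^*$ is connected. It contains the lowest position, so all of it is recovered.

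Let $v$ be a site that remains unknown, and let $\Pi$ be the set of sites of $\Lambda$ within distance $L/3$ of $v$. Choose $Y$ so that its $b$-cubes cover $\Pi$. Consider a coordinate $i$ and a side of $v$ on which $\Lambda$ extends beyond $\Pi$. There is a clean slab of $Y$ on that side whose $i$th coordinates differ from $v_i$ by between $L/10$ and $L/4$. All sites of $\Pi$ with these $i$th coordinates are known. A path of unknown sites that starts at $v$ and has steps at most $3r$ therefore cannot leave $\Pi$. So the cluster of $v$ has diameter at most $L$.
\end{proof}

\subsection{Peeling}
Suppose that $\sigma$ is known off a set $D$. Remove from the deck the cards of the windows that avoid $D$. If some window has exactly one unknown site, and only one remaining card (counting multiplicity) agrees with its known labels, then that card gives the unknown label. We fill it in and repeat. This procedure, \emph{peeling}, takes polynomial time, and each step is forced by the deck and the known labels.

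If peeling stalls, the unknown sites form a \emph{stopping set}: a nonempty set $D$ such that, whenever a window $W$ has $W\cap D=\{v\}$, the set $W\setminus\{v\}$ is copied by a shift $t$ for which $W+t$ is a window meeting $D$. Subsets of scattered sets are scattered. So if there is no scattered stopping set, peeling finishes what Lemma~\ref{grow} began. Put
\[
F_j(r)=r^{d-j}\sum_{k=1}^j\binom jk(r-1)^kh_k.
\]

\begin{lemma}\label{stop}
The probability that there is a scattered stopping set is at most $\sum_{m\ge1}\theta^m$, where
\[
\theta=r^C\sum_{j=0}^dn^je^{-E_j},\qquad E_0=(\tfrac12h_1+o(1))r^d,\qquad E_j=(h_j+o(1))r^d\quad(j\ge1).
\]
For i.i.d.\ labels and $j\ge2$ we may take $E_j=F_j(r)$.
\end{lemma}
\begin{proof}
\emph{Corner windows.} Let $D$ be a scattered stopping set with $m$ clusters, and let $\Gamma$ be one of them. Call coordinate $i$ \emph{free} if $r\le x_i\le n-r+1$ for all $x\in\Gamma$, and let $j=j(\Gamma)$ be the number of free coordinates. In each other coordinate, $\Gamma$ lies within $L+r$ of one of the two faces of $\Lambda$. Call $z\in\{\pm1\}^d$ \emph{allowed} if it points away from the nearby face in each of those coordinates. There are $2^j$ allowed vectors. Write $\bar z$ for $z$ with its free coordinates negated.

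For allowed $z$, choose $v^z\in\Gamma$ maximizing $z\cdot v^z$, and define the window
\[
W^z=\{y:0\le z_i(y_i-v^z_i)\le r-1\text{ for all }i\}.
\]
Then $W^z\cap D=\{v^z\}$, and windows built from different clusters are disjoint. Within one cluster,
\begin{equation}\label{overlap}
y\in W^z\cap W^{z'}\quad\Longrightarrow\quad y_i=v_i^z\ \text{ whenever }z_i\ne z_i'.
\end{equation}
Indeed, for such $i$ the numbers $z_i(y_i-v_i^z)$ and $z_i(v_i^{z'}-y_i)$ are nonnegative. Their total over these $i$ is $\frac12(z-z')\cdot(v^{z'}-v^z)$, which is at most zero by maximality. So they all vanish.

The \emph{record} of $\Gamma$ consists of its allowed vectors and its sites $v^z$. For given $j$ there are at most $r^Cn^j$ possible records. Each set $W^z\setminus\{v^z\}$ is copied by a shift $t$ such that $W^z+t$ is a window within distance $L$ of a recorded site of some cluster. Given the $m$ records, this leaves at most $mr^C$ choices of $t$ for each window.

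Now fix $m$ records that arise from some scattered set, and fix a sign for each of their windows. Let $\mc E$ be the event that shifts as above exist and have these signs.

\emph{A random selection.} Draw one uniform sign $\pm$. Independently for each cluster, draw a uniform allowed $z$, and select those members of $\{W^z,W^{\bar z}\}$ that carry the drawn sign. A given window is selected with probability $2^{-j}$ if $j\ge1$, and with probability $1/2$ if $j=0$. So the expected number of selected windows is at most $m$. Let $M$ be $mr^C$ raised to the number of selected windows. Then $e^{\IE\log M}\le(mr^C)^m$.

We apply Lemma~\ref{holder} with the cells
\[
Q^z=\{y\in W^z:y_i\ne v_i^z\text{ for all }i\}.
\]
These are $(r-1)$-cubes, and they are disjoint by \eqref{overlap}. We take $g=e^{Cr^{d-1}}p_{r-1}$, by Lemma~\ref{energy}$(i)$, and let $A$ consist of the cells of the selected windows. The selected shifts have a common sign and can be chosen in at most $M$ ways, so the hypothesis of Lemma~\ref{holder} follows from \eqref{lex}. By \eqref{norm},
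\begin{equation}\label{onefamily}
\IP(\mc E)\le(mr^C)^m\prod_\Gamma e^{-E_{j(\Gamma)}}.
\end{equation}

\emph{Independent labels.} In this case, for clusters with $j\ge2$, we replace $Q^z$ by the larger set
\[
U^z=\{y\in W^z:y_i\ne v_i^z\text{ for some free }i\}.
\]
The cells are now the single sites of $\bigcup_zU^z$, with $g=\pi$. A site is put in $A$ if it lies in $U^z$ for a selected $W^z$. Again \eqref{lex} gives the hypothesis of Lemma~\ref{holder}.

By \eqref{overlap}, $U^z$ and $U^{\bar z}$ are disjoint. So no site is covered twice by a selection, and site $y$ lies in $A$ with probability $\lambda_y=2^{-j}\#\{z:y\in U^z\}$. If $y\in U^z$ differs from $v^z$ in exactly $k$ free coordinates, then \eqref{overlap} gives $\lambda_y\le2^{-k}$, and so $H_{1/(1-\lambda_y)}(\pi)\ge h_k$. There are $r^{d-j}\binom jk(r-1)^k$ such sites in $U^z$. Therefore
\[
-\sum_y\log\|\pi\|_{1/(1-\lambda_y)}=\sum_y\lambda_yH_{1/(1-\lambda_y)}(\pi)=2^{-j}\sum_z\sum_{y\in U^z}H_{1/(1-\lambda_y)}(\pi)\ge F_j(r).
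\]
Thus \eqref{onefamily} holds with $E_j=F_j(r)$.

\emph{Summation.} Sum \eqref{onefamily} over the signs and over unordered families of $m$ distinct records. The result is at most
\[
\frac1{m!}\Big(2^{2^d}mr^C\sum_{j=0}^dr^Cn^je^{-E_j}\Big)^m.
\]
Since $m^m\le e^mm!$, this is at most $\theta^m$ for a suitable constant in the definition of $\theta$.
\end{proof}

\section{General spin systems}
We begin with the negative result.

\begin{proposition}\label{neg}
If $r^d\le(1-\eps)c_*\log n$, then whp at least $n$ labelings of positive probability share the deck of $\sigma$.
\end{proposition}
\begin{proof}
Choose $j$ with $c_*=j/h_j$. Let $R=\lfloor((1-\eps)c_*\log n)^{1/d}\rfloor$ and $\ell=\lfloor\sqrt R\rfloor$. The positive values of $p_\ell$ are at least $e^{-C\ell^d}$. So the possible patterns of an $\ell$-cube split into $O(\ell^d)$ classes, on each of which $p_\ell$ varies by a factor at most two. Let $\mc T$ be the class contributing most to $\sum_wp_\ell(w)^{\alpha_j}$, and let $p$ be the least value of $p_\ell$ on it. Then $|\mc T|(2p)^{\alpha_j}\ge c\ell^{-d}\|p_\ell\|_{\alpha_j}^{\alpha_j}$. Raising this to the power $2^j-1$ and using \eqref{norm},
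\begin{equation}\label{class}
\frac{p_\ell(\mc T)^{2^j}}{|\mc T|}\ge|\mc T|^{2^j-1}p^{2^j}\ge\exp\{-(h_j+o(1))\ell^d\}.
\end{equation}

We apply Lemma~\ref{count} with crosses as slots. The $R$-cubes of $\Lambda$ that meet $S_v$ lie in the box $v+\{-R,\dots,R\}^j\times\{-1,\dots,R\}^{d-j}$. Lay a grid of $(\ell+2)$-cubes starting at the lowest site of this box, and keep the tiles that lie in the box and avoid $S_v$. There are at most $2^j(R/\ell)^d$ of them. Let $G_v$ be the event that the interior of each kept tile has its pattern in $\mc T$. By Lemma~\ref{energy}$(ii)$ we may take
\[
a=\big(e^{-C\ell^{d-1}}p_\ell(\mc T)\big)^{2^j(R/\ell)^d}.
\]
An $R$-cube meeting $S_v$ has $O(R^d)$ possible positions relative to $v$. It contains at most $(R/\ell)^d$ kept tiles, and their interiors cover all but $o(R^d)$ of its sites. So we may take $T$ with $|T|\le|\mc T|^{(R/\ell)^d}e^{o(R^d)}$. By \eqref{class},
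\[
\log(|T|/a)\le(h_j+o(1))R^d\le(1-\eps+o(1))j\log n,
\]
and Lemma~\ref{count} applies.
\end{proof}

For the positive result we first show that growth can be started and sustained.

\begin{lemma}\label{start}
Suppose that $h_jr^d\ge(1+\eps)d\log n$ for some fixed $j\ge1$. Then \eqref{G} holds with $b=r$, and whp the deck determines the labels on the lowest window. If moreover $r^d\ge C\log n$ for a large enough $C$, then whp the deck determines $\sigma$. Both recoveries take polynomial time.
\end{lemma}
\begin{proof}
Call an $(r-1)$-cube \emph{repeated} if it is copied by some shift. Take $K$ disjoint $(r-1)$-cubes as cells, and fix the signs of their shifts in one of $2^K$ ways. Draw a uniform sign, and put each cell with that sign into $A$ independently with probability $2^{1-j}$. By \eqref{lex}, Lemma~\ref{holder} applies with $M=N^{|A|}$ and $\lambda_k=2^{-j}$. So the probability that all $K$ cubes are repeated is at most
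\begin{equation}\label{repeat}
\big(2N^{2^{-j}}e^{Cr^{d-1}}\|p_{r-1}\|_{\alpha_j}\big)^K\le e^{-cKr^d},
\end{equation}
by \eqref{norm} and the hypothesis.

Suppose that a window $Q$ contains no repeated $(r-1)$-cube. Then the only card that fits on $Q+e$ is the card of $Q+e$, so $Q$ is not bad. A window has $2^d$ subcubes of side $r-1$, so \eqref{repeat} implies \eqref{G}.

Whp the lowest $(r-1)$-cube of $\Lambda$ is not repeated. Then the card of the lowest window has the following property: the pattern on its lowest $(r-1)$-subcube appears in no card at any of the other $2^d-1$ subcube positions. In any labeling with this deck, the card of any window other than the lowest lacks this property. So the lowest card is determined.

Finally, if $r^d\ge C\log n$ with $C$ large, then \eqref{repeat} shows that whp no $(r-1)$-cube is repeated. We then recover $\sigma$ from the lowest window by scanning the deck for one overlap at a time.
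\end{proof}

\begin{proposition}\label{pos}
If $r^d\ge(1+\eps)c_*\log n$, then whp $\sigma$ is identifiable and is recovered in polynomial time.
\end{proposition}
\begin{proof}
By \eqref{mono}, $h_jr^d\ge(1+\eps)j\log n$ for $1\le j\le d$. So Lemma~\ref{start} applies with $j=d$, and by its last assertion we may assume $r^d\asymp\log n$. Lemmas~\ref{start} and~\ref{grow} recover $\sigma$ off a scattered set. In Lemma~\ref{stop} we have $\theta\le n^{-c}$, so whp peeling recovers the rest. Every step is valid for every labeling with the given deck, so $\sigma$ is identifiable.
\end{proof}

Propositions~\ref{neg} and~\ref{pos} together give Theorem~\ref{main}.

\section{Independent labels}
In this section the labels are i.i.d.\ with law $\pi$. For $2\le j\le d$, let $\rho_{n,j}$ be the $j$th term of the maximum defining $\rho_n$. Expanding $F_j$ gives
\[
F_j(r)=h_j\Big(r-\frac jd\Big(1-\frac{h_{j-1}}{h_j}\Big)\Big)^d+O(r^{d-2}).
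\]
Hence, for $r^d\asymp\log n$ and either choice of sign,
\begin{equation}\label{expand}
\pm(r-\rho_{n,j})\ge\eps\quad\Longrightarrow\quad\pm(F_j(r)-j\log n)\ge cr^{d-1}.
\end{equation}

\subsection{Below the threshold}
\begin{proposition}\label{iidneg}
If $r\le\rho_n-\eps$, then whp at least $n$ labelings share the deck of $\sigma$.
\end{proposition}
\begin{proof}
Choose $j$ with $\rho_n=\rho_{n,j}$, and let $R=\lfloor\rho_n-\eps\rfloor$. We apply Lemma~\ref{count} with slots $S_v=\{v\}$. Below, $W$ ranges over the $R$-cubes of $\Lambda$ that contain $v$. Let $k(y)$ count how many of the first $j$ coordinates of $y$ differ from those of $v$, and let $B$ be the set of $y\in\bigcup W$ with $k(y)\ge1$. Every $W$ has exactly $R^{d-j}\binom jk(R-1)^k$ sites with $k(y)=k$.

Define the laws $f_k=(\pi/\|\pi\|_{\alpha_k})^{\alpha_k}$ on $[q]$, and let $\nu$ be the product law on $[q]^B$ with marginals $f_{k(y)}$. Put
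\[
\chi_y=-\log f_{k(y)}(\sigma_y),\qquad X(W)=\sum_{y\in W\cap B}\chi_y.
\]
The mean $\bar X$ of $X(W)$ under $\nu$ is the same for all $W$. For a small constant $\gamma>0$, let $G_v$ be the event that $|X(W)-\bar X|\le\gamma R^{d-1}$ for all $W$. On $G_v$, the pattern on $W\cap B$ has $\nu$-probability at least $\exp\{-\bar X-\gamma R^{d-1}\}$. So we may take $T$ with
\begin{equation}\label{Tbound}
|T|\le R^dq^{R^{d-j}}\exp\{\bar X+\gamma R^{d-1}\}.
\end{equation}

The density of $\pi^{\otimes B}$ with respect to $\nu$ is
\[
\exp\Big\{\sum_{y\in B}2^{-k(y)}\big(\chi_y-h_{k(y)}\big)\Big\}.
\]
A site $y$ lies in a fraction $2^{-k(y)}$ of the $2^j$ cubes $W$ that have $v$ as a corner. So the exponent is the average of $X(W)-F_j(R)$ over these cubes, and
\begin{equation}\label{abound}
a:=\IP(G_v)\ge\nu(G_v)\exp\{\bar X-\gamma R^{d-1}-F_j(R)\}.
\end{equation}

It remains to show that $\nu(G_v)\ge e^{-o(R^{d-1})}$. Cut $B$ into $O(R^{d/4})$ blocks by intersecting the level sets of $k$ with a grid of cubes of side $\ell=\lceil R^{3/4}\rceil$. In each block, prescribe the number of occurrences of each label to be within one of its $\nu$-mean. By Stirling's formula the prescribed counts occur with $\nu$-probability at least $\exp\{-CR^{d/4}\log R\}=e^{-o(R^{d-1})}$.

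Given these counts, the blocks are independent uniformly random arrangements, and $X(W)$ has mean $\bar X+O(R^{d/4})$. Its only random terms come from the $O(R^{d-1}\ell)$ sites of $W$ in blocks not contained in $W$. Hoeffding's bound on the moment generating function of a sum of bounded variables also holds for sampling without replacement \cite[Theorem~4]{Hoe}. Thus the conditional probability that $|X(W)-\bar X|>\gamma R^{d-1}$ is at most $2\exp\{-c\gamma^2R^{d-1}/\ell\}$. A union bound over $W$ shows that $G_v$ has conditional probability $1-o(1)$, as required.

Now \eqref{Tbound}, \eqref{abound} and $j\ge2$ give $\log(|T|/a)\le F_j(R)+(2\gamma+o(1))R^{d-1}$. For small $\gamma$, condition $(iii)$ of Lemma~\ref{count} follows from \eqref{expand}.
\end{proof}

\subsection{Above the threshold: non-uniform labels}
From now on $r\ge\rho_n+\eps$. By Proposition~\ref{pos} we may assume $r^d\asymp\log n$.

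\begin{lemma}\label{iidstop}
For every $\pi$, whp there is no scattered stopping set.
\end{lemma}
\begin{proof}
We check that $\theta\to0$ in Lemma~\ref{stop}. The terms with $j\ge2$ are at most $r^Ce^{-cr^{d-1}}$ by \eqref{expand}, and the term $j=0$ is at most $n^{-c}$. Since $\|\pi\|_{4/3}>\|\pi\|_2$, we have $h_2<2h_1$. Together with $h_2r^d\ge2\log n$, this bounds the term $j=1$ by $n^{-c}$.
\end{proof}

\begin{proposition}\label{nonunif}
If $\pi$ is not uniform, then whp $\sigma$ is identifiable and is recovered in polynomial time.
\end{proposition}
\begin{proof}
For non-uniform $\pi$, the entropy $H_\alpha(\pi)$ is strictly decreasing in $\alpha$, so $h_{d+1}>h_d$. Since $h_dr^d\ge d\log n$, Lemma~\ref{start} applies with $j=d+1$. Lemmas~\ref{grow} and~\ref{iidstop} finish the proof as in Proposition~\ref{pos}.
\end{proof}

\subsection{Above the threshold: uniform labels}
For uniform labels a typical $(r-1)$-cube may be repeated, so Lemma~\ref{start} needs a replacement. By \eqref{lex}, a set $U$ with $U\cup(U+t)\subset\Lambda$ is copied by a given shift $t$ with probability $q^{-|U|}$. By \eqref{expand} there is a constant $\gamma\in(0,1)$ with
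\[
Nq^{-r^d}\le q^{-\gamma r^{d-1}}.
\]
Fix an integer $u\ge3/\gamma$, and put $k=2u-2$ and $b=r+k$.

\begin{lemma}\label{look}
Condition \eqref{G} holds for this $b$.
\end{lemma}
\begin{proof}
Let $Q$ be a bad $b$-cube, with an extension $\tau\ne\sigma$ in direction $e$. Let $Q^+$ be the set of sites of $\Lambda$ within distance one of $Q$. Choose a unit lattice vector $e'\perp e$ and windows $W_l=W_0+le'$, $0\le l\le k$, that lie in $Q+e$ but not in $Q$, such that $\tau\ne\sigma$ on at least one of them. There are $O(1)$ choices for this line of windows.

Put $W_l^-=W_l\cap Q$, a box of $r^d-r^{d-1}$ sites. Choose $t_l$ so that $\tau_{W_l}$ is the card of the window $W_l+t_l$, which we call a \emph{source}. If $\tau\ne\sigma$ on $W_l$, then $t_l\ne0$ and $W_l^-$ is copied by $t_l$. One of the following cases occurs. In each we bound the probability by summing over all choices involved.

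\begin{itemize}
\item[(a)] \emph{$\tau=\sigma$ on some $W_l$.} Then there are consecutive windows $W_l,W_{l'}$ with $\tau\ne\sigma$ on $W_l$ and $\tau=\sigma$ on $W_{l'}$. The set $W_l^-\cup(W_l\cap W_{l'})$ has $r^d-r^{d-2}$ sites and is copied by $t_l$. The sum is at most $CNq^{-r^d+r^{d-2}}$.
\end{itemize}
In the remaining cases all $t_l$ are nonzero, and we use only the $u$ even indices.
\begin{itemize}
\item[(b)] \emph{$t_l=t_{l'}$ for some $l\ne l'$.} Then $W_l^-\cup W_{l'}^-$ is copied, and it has at least $(r-1)(r+2)r^{d-2}\ge r^d$ sites. The sum is at most $CNq^{-r^d}$.

\item[(c)] \emph{Some source meets $Q$.} Its shift has $O(r^d)$ possible values, so the sum is at most $Cr^dq^{-r^d+r^{d-1}}$.

\item[(d)] \emph{The shifts are distinct and no source meets $Q$, but two sources meet each other.} There are $O(Nr^d)$ choices for their shifts $t_l,t_{l'}$, and $W_l^-,W_{l'}^-$ are copied by these. The set $Y=W_l^-\cap W_{l'}^-$ has $r^d-O(r^{d-1})$ sites. Its translate $Y+t_l$ is copied by $t_{l'}-t_l$, while $Y$ itself avoids both sources and is copied by $t_l$. This has probability $q^{-2|Y|}$, so the sum is at most $q^{-r^d+O(r^{d-1})}$.

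\item[(e)] \emph{The $u$ sources are disjoint from $Q$ and from each other.} Their cards are prescribed by $\sigma_Q$ and by the values of $\tau$ on the at most $2r^{d-1}$ sites of $\bigcup_l W_l\setminus Q$. The sum is at most $Cq^{2r^{d-1}}(Nq^{-r^d})^u\le Cq^{-r^{d-1}}$.
\end{itemize}

Call the individual events in these sums the \emph{witnesses} of $Q$. Their probabilities add up to at most $\delta:=q^{-\gamma r^{d-1}/2}$, which proves \eqref{G} for $K=1$. Each witness depends only on the labels in its \emph{support}, made up of $Q^+$ and at most $u$ sources. For each of those sources $W_l+t_l$, the witness implies that $W_l^-$ is copied by $t_l$.

Now let $K=r^3$, let $Q_1,\dots,Q_K$ be at mutual distances greater than $3r$, and put $m=\lfloor\zeta K\rfloor$ for a small constant $\zeta>0$. If all the cubes are bad, choose for each a witness that occurs. Take a maximal subfamily of these witnesses with disjoint supports. Witnesses with disjoint supports are independent, so the probability that this subfamily has at least $m$ members is at most $2^K\delta^m$.

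Otherwise, there are $m(u+1)$ cubes of side $2r$ in $\Lambda$ whose union meets every chosen support. Fix these cubes in one of at most $N^{m(u+1)}$ ways, and let $X$ be the set of sites within distance $r$ of them. At most $Cm\le K/2$ of the sets $Q_i^+$ meet $X$. For every other $i$, a source lies in $X$. So one of $O(1)$ boxes of $r^d-r^{d-1}$ sites in $Q_i$ has the same pattern as a box in $X$. Given $\sigma_X$ these events are independent, and each has probability at most $Cmr^dq^{-r^d+r^{d-1}}\le N^{-1/2}$. The total is at most $N^{m(u+1)-K/4}\le N^{-K/8}$ for small $\zeta$. Finally, $2^K\delta^m+N^{-K/8}\le e^{-cKr^{d-1}}$.
\end{proof}

\begin{lemma}\label{seed}
A polynomial time procedure returns, whp, the labels on the lowest $b$-cube.
\end{lemma}
\begin{proof}
Outside an event of probability $r^Cn^{d-1}q^{-(r-1)^d}+CNq^{-r^d}=o(1)$, the following hold.
\begin{itemize}
\item[$(i)$] No $(r-1)$-cube within distance $2r$ of a corner of $\Lambda$ has the same pattern as another $(r-1)$-cube touching the boundary of $\Lambda$.
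\item[$(ii)$] No window in the lowest $b$-cube, with its highest site removed, is copied by a shift.
\end{itemize}
In every card, count the pattern of the $(r-1)$-subcube at offset $\eta\in\{0,1\}^d$ with sign $(-1)^{\eta_1+\dots+\eta_d}$. The total telescopes, and only the $2^d$ cubes in the corners of $\Lambda$ contribute. Their patterns are distinct by $(i)$, so we learn these $2^d$ patterns.

An \emph{$i$-plate} is a box with side $r-1$ in direction $i$ and side $r$ in the other directions. Each card has a lower and an upper $i$-plate. Let $\mc L_i$ be the set of patterns that occur more often as the lower one than as the upper one. By telescoping again, every member of $\mc L_i$ occurs on an $i$-plate touching the face $x_i=1$. By $(i)$, every $i$-plate in the lowest $b$-cube that touches this face has its pattern in $\mc L_i$. Also by $(i)$, the pattern of the lowest corner is the only one of the $2^d$ corner patterns that occurs inside a member of $\mc L_i$ for every $i$. This identifies it.

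Suppose that we know the labels on the lowest $(r-1)$-subcube of an $i$-plate that lies in the lowest $b$-cube and touches the face $x_i=1$. By $(i)$, exactly one member of $\mc L_i$ has this pattern on its lowest subcube, and so we learn the whole plate. Repeating this for each $i$ gives all sites of the lowest $b$-cube that have some coordinate less than $r$. Take the remaining sites in lexicographic order. Each is the highest site of a window whose other labels are known, and by $(ii)$ only one card fits there.
\end{proof}

\begin{proposition}\label{unif}
If $\pi$ is uniform, then whp $\sigma$ is identifiable and is recovered in polynomial time.
\end{proposition}
\begin{proof}
Lemmas~\ref{seed}, \ref{look}, \ref{grow} and~\ref{iidstop} give a polynomial time algorithm that outputs $\sigma$ whp. An algorithm is correct on at most one labeling with each deck, and all labelings are equally likely. So the probability of non-identifiability is at most twice the probability that the algorithm fails.
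\end{proof}

Propositions~\ref{iidneg}, \ref{nonunif} and~\ref{unif} together give Theorem~\ref{iid}.

\section{Conclusion and open problems}
Theorems~\ref{main} and~\ref{iid} give the threshold for each lattice model conjectured in \cite{MR} to have one. The following questions are not answered by our arguments.

\begin{problem}
Is the threshold for proper colorings still $r^d\sim(d/h)\log n$ when $3\le q\le2d$?
\end{problem}
In this range \eqref{fill} fails, and our proof of Lemma~\ref{energy} does not apply.

\begin{problem}
For dependent labels, locate the critical value of $r$ up to an additive $o(1)$.
\end{problem}
The correction in Theorem~\ref{iid} comes from terms of order $r^{d-1}$, so surface free energies should enter.

\begin{problem}
For i.i.d.\ labels, describe the probability of identifiability along sequences with $r-\rho_n\to0$.
\end{problem}

\end{document}
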